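\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Orb}{\mathcal{O}_{(2,k)}}
\newcommand{\HT}{\mathcal{H}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\pagestyle{plain}

\begin{center}
{\Large\bf The Hecke template in coordinates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{Abstract}
Pinsky showed that for odd $k$ the closed geodesics of the $(2,k,\infty)$ orbifold are carried by a subtemplate of one fixed template, which lies in a solid torus in the lens space $L(k-2,1)$. We give a short proof, valid for every $k\geq3$. A single explicit chart on the unit tangent bundle yields both the lens space and the template. The chart contains a free monotone function, and a suitable choice of this function places any finite collection of rerouted geodesics exactly on orbits of the template.

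\section{Introduction}

\subsection{Motivation}
The closed orbits of a flow on a three-manifold are knots, and a template is a branched surface on which all of them can be drawn at once. Templates were introduced by Birman and Williams \cite{BW1,BW2}, beginning with the Lorenz template. Ghys \cite{Ghys} found that this same template carries the closed geodesics of the modular surface. Pinsky \cite{Pinsky} extended his theorem to the hyperbolic orbifolds $\Orb$ of genus zero having a cusp and cone points of orders $2$ and $k$. For odd $k$ she embedded the unit tangent bundle in $L(k-2,1)$, and showed that the template of the geodesic flow lies inside a template independent of $k$, the \emph{Hecke template}.

Her proof computes Seifert invariants, uses a vector field on a pair of pants to locate tangent vectors in the lens space, and opens the cusp in order to collapse the stable manifolds. It then reads off from pictures the core and the twisting of each of $k-1$ ears, and finally merges parallel ears.

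There are two later constructions. Dehornoy \cite{Dehornoy} builds templates by discretising geodesics with respect to a tiling, and recovers Pinsky's construction from the tiling by ideal $k$-gons. Dehornoy and Pinsky \cite{DP} give a template with two ribbons for triangle orbifolds, described by kneading sequences inside a surgery diagram on a three-component link. They note that the earlier constructions can be recovered from it. Both papers also treat compact orbifolds, which we do not.

\subsection{Description of results}
We prove Pinsky's theorem for all $k\geq 3$ (Theorem \ref{main}). Blow up each vertex of the tree dual to the tiling into a small circle, and reroute the closed geodesics along the resulting graph. The vectors based on the circles form a Heegaard torus of the lens space, and those based on the remaining edges form a M\"obius band. The Hecke template consists of two bands in this torus and a rectangle in this M\"obius band. There is therefore no twisting to determine and there are no ears to merge. We need neither Seifert's classification, nor a surgery diagram, nor the Birman--Williams theorem, and the cusp stays closed.

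Several ingredients are borrowed. The splitting into two solid tori and the use of the $k$-gon are from \cite{Pinsky}, and coding by cutting sequences is classical \cite{Series}. That periodic orbits can be moved independently within their stable leaves is the idea behind \cite{BW2}. Moving a geodesic onto a graph while keeping its endpoint at infinity is from \cite{Dehornoy}. Circles around the cone points, and the comparison of the lexicographic order with the order at infinity, are used in \cite{DP}. Our contribution is the chart \eqref{chart} and the use of its free function, which lead directly to the template that is independent of $k$.

\begin{rem}
In \cite{Pinsky} the Hecke template is specified by a drawing, while here it is specified by formulas (Definition \ref{template}). The last remark of the paper matches these formulas with the description in the text of \cite{Pinsky}. We have not compared them with the drawing itself, and no proof below depends on it.
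\end{rem}

\subsection*{Organization of the paper}
Closed geodesics are coded and rerouted in \S2. The chart and the lens space appear in \S3. In \S4 we define the template and prove the theorem.

\section{Hyperbolic geometry}

\subsection{The Hecke triangle group}
Fix $k\geq3$ and put $\lambda=2\cos(\pi/k)$. On the upper half-plane $\Hy$ let
\[
S(z)=-1/z,\qquad T(z)=z+\lambda,\qquad U=TS .
\]
Then $U$ is the clockwise rotation by $2\pi/k$ about $\rho=e^{i\pi/k}$. We use two classical facts \cite{Hecke,Beardon}. The group $\Gamma=\langle S,T\rangle$ is discrete, with fundamental domain $\{|z|\geq1,\ |\re z|\leq\lambda/2\}$ and side pairings $S$ and $T$. Also, the stabilizer in $\Gamma$ of a point of $\partial\Hy$ is cyclic, so that no hyperbolic element fixes a cusp. The orbifold is $\Orb=\Gamma\backslash\Hy$.

Moving the left half of the fundamental domain by $S$ gives the triangle with vertices $0,\rho,\infty$. Its images under the powers of $U$ form an ideal $k$-gon $P$. Thus the translates of $P$ tile $\Hy$, and $\Gamma$ acts simply transitively on the oriented edges of the dual tree. The sides of $P$ face the intervals $K_j=U^j(K_0)$, where $K_0=(-\infty,0)$. The other $k-1$ intervals are positive, and lie in the order
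\[
(0,1/\lambda)=K_{k-1}<\dots<K_2<K_1=(\lambda,\infty).
\]

We describe a unit tangent vector by its base point $z$ and the forward endpoint $\xi$ of its geodesic. The unit tangent bundle of $\Orb$ is then
\[
M=\Gamma\backslash(\Hy\times\partial\Hy),
\]
with $\Gamma$ acting diagonally, and $\xi$ is constant along the geodesic flow. Periodic orbits correspond to $\Gamma$-classes of oriented axes of hyperbolic elements.

\subsection{Coding the closed geodesics}
An oriented line in the dual tree has a \emph{letter} $j\in\{1,\dots,k-1\}$ at each tile it visits. To find it, translate the line so that it enters $P$ through the side facing $K_0$; it then leaves through the side facing $K_j$.

\begin{lem}\label{coding}
Recording the tiles crossed by an axis gives a bijection from the periodic orbits of the geodesic flow to the periodic sequences of letters, up to shift, other than the constant sequences $1$ and $k-1$.
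\end{lem}

\begin{proof}
By simple transitivity, sequences up to shift correspond to $\Gamma$-classes of oriented lines. A sequence is periodic exactly when some nontrivial element translates its line, and these elements are then the powers of a single forward translation $\gamma$. An axis does not end at a cusp, so it crosses a bi-infinite chain of tiles and determines such a line.

Conversely, take a periodic line, and let $K$ be the closed interval at infinity lying ahead of one of the sides it crosses. Each letter replaces this interval by a proper subinterval. One end is retained only by the letter $1$, and the other only by the letter $k-1$. For the two excluded sequences, $\gamma$ therefore fixes a cusp and has no axis. For all others, $\gamma K$ lies in the interior of $K$. Then $\gamma$ is hyperbolic, with its attracting point inside $K$ and its repelling point outside. So its axis crosses every side that the line crosses, in the same direction.
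\end{proof}

\subsection{Rerouting}
Let $N$ be a small closed disk centered at $\rho$. Let $b$, the \emph{bridge}, be the arc of the unit circle running from $S(N)$ to $N$, and let $p\in\partial N$ be its right endpoint. Its left endpoint is $Sp$. Let $c$ be the clockwise arc of $\partial N$ from $p$ to $Up$. The translates of $b\cup c$ form the dual tree with each vertex replaced by a circle made of $k$ arcs. The group $\Gamma$ acts simply transitively on the vertices $\Gamma p$ of this graph.

Put
\[
m=\lfloor k/2\rfloor,\qquad n=k-1-m .
\]
The \emph{route} of an axis is the path in this graph that follows its line in the tree, going round the circles by the following rule. At a letter $j\leq m$ it takes $j$ arcs clockwise. At a letter $j>m$ it takes $k-j\leq n$ arcs counterclockwise. The route is an embedded line, invariant under the translation $\gamma$ of the axis, so it converges to the forward endpoint $\xi$ of the axis. The image in $M$ of $(\text{route})\times\{\xi\}$ is the \emph{rerouted orbit}.

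\begin{lem}\label{reroute}
Any finite collection of periodic orbits is carried to the collection of their rerouted orbits by a compactly supported ambient isotopy of $M$.
\end{lem}

\begin{proof}
The stabilizer of $\xi$ is $\langle\gamma\rangle$, so the cylinder $\langle\gamma\rangle\backslash(\Hy\times\{\xi\})$ is injectively immersed in $M$. Different periodic orbits give disjoint cylinders, since $\xi$ determines its stabilizer and hence the oriented axis.

The axis and the route project to essential simple closed curves in the cylinder, oriented alike. An isotopy supported in the interior of a compact annulus takes one to the other. These finitely many annuli are disjoint, smoothly embedded and two-sided in $M$. Hence the isotopies extend over disjoint product neighborhoods.
\end{proof}

\section{The unit tangent bundle}

\subsection{The $(2,1)$ torus}
Let $D\subset\C$ be the closed unit disk and $D_+$ its closed upper half. Consider the solid torus
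\[
V=(D\times\R)\big/\,(u,x)\sim(-u,x+1).
\]
Equivalently, $V$ is $D_+\times\R/2\Z$ with $(u,x)$ and $(-u,x+1)$ identified for $u\in[-1,1]$. We call $x$ the \emph{height}. A \emph{helix} is an arc over the upper or lower unit semicircle along which the height is an affine function of $\arg u$.

A closed curve on $\partial V$ is an \emph{$(r,s)$ curve} if along it $x$ changes by $r$ and $\arg u$ changes by $(r-2s)\pi$. Thus $(1,0)$ is a longitude, $(0,1)$ is a meridian, and the vertical circles are $(2,1)$ curves. Attaching a solid torus to $V$ with its meridian along an $(r,s)$ curve gives the lens space $L(r,s)$, where $s$ matters only modulo $r$. Let $\kappa\subset V$ be the vertical circle $u=i/2$.

\subsection{The chart}
Write $M=M_0\cup M_1$, where $M_1$ consists of the vectors based in $\Gamma N$ and $M_0$ is the closure of its complement. Since $N$ is small, $b\cup c$ is the graph of a function of $\re z$. It runs from $Sp$ to $Up=T(Sp)$. Let $F$ be the closed region lying vertically above it. This is the fundamental domain with its two corners cut off and a thin strip moved by $T$ from the left side to the right. So $M_0$ is obtained from $F\times\partial\Hy$ by gluing the vertical sides with $T$ and folding $b\times\partial\Hy$ with $S$.

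Let $t\colon F\to[0,1]$ be the continuous function of $\re z$ that vanishes over $b$ and grows linearly to $1$ over $c$. Gluing the vertical sides of $F$ gives a half-open annulus. Choose a homeomorphism $u$ from this annulus to $D_+\setminus\{i/2\}$ such that
\[
u(b)=[-1,1],\qquad u\circ S=-u\ \text{ on } b,\qquad u=e^{i\pi t}\ \text{ on } c .
\]

A \emph{height function} is an increasing homeomorphism $h\colon\R\to(-\frac32,\frac12)$ satisfying
\begin{equation}\label{height}
h(S\xi)=h(\xi)-\sgn\xi\qquad(\xi\neq0).
\end{equation}
An example is $h_0(\xi)=\frac2\pi\arctan\xi-\frac12$. Height functions form a convex set, and every increasing homeomorphism $(0,\infty)\to(-\frac12,\frac12)$ extends to one by \eqref{height}. Put $h(\infty)=\frac12$, and define
\begin{equation}\label{chart}
\Phi_h(z,\xi)=\Bigl(u(z),\ \bigl(1-t(z)\bigr)h(\xi)+t(z)\,h(\xi-\lambda)\Bigr)\in D_+\times\R/2\Z .
\end{equation}
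Since $\xi-\lambda=SU^{-1}\xi$, this map acts as follows for real $\xi$.
\begin{enumerate}
\item[(i)] It takes $b\times\{\xi\}$ to the horizontal segment from $(-1,h(\xi))$ to $(1,h(\xi))$.
\item[(ii)] It takes $c\times\{\xi\}$ to the upper helix from $(1,h(\xi))$ to $(-1,h(SU^{-1}\xi))$.
\end{enumerate}

\subsection{The embedding into the lens space}

\begin{thm}\label{lens}
Each $\Phi_h$ induces a homeomorphism $M_0\to V\setminus\kappa$. Attaching $M_1$ to $V$ by $\Phi_{h_0}$ gives $L(k-2,1)$, so that
\[
M=L(k-2,1)\setminus\kappa ,
\]
and closed horocycles about the cusp are meridians of $\kappa$. For any link $\mathcal L\subset M_0$ and any $h$, the links $\Phi_{h_0}(\mathcal L)$ and $\Phi_h(\mathcal L)$ are related by a compactly supported ambient isotopy of $L(k-2,1)\setminus\kappa$.
\end{thm}

\begin{proof}
For fixed $z$, the height in \eqref{chart} is a convex combination of increasing homeomorphisms $\R\to(-\frac32,\frac12)$. It therefore defines a homeomorphism $\partial\Hy\to\R/2\Z$, depending continuously on $z$. A point $(z,\xi)$ over the left side of $F$ and its partner $(z+\lambda,\xi+\lambda)$ over the right side both have height $h(\xi)$. By \eqref{height}, the folding over $b$ becomes $(u,x)\sim(-u,x+1)$. This proves the first assertion. A high horocycle, with its normal vectors $\xi=\infty$, goes to a loop about $u=i/2$ at the constant height $\frac12$. This is a meridian of $\kappa$.

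The piece $M_1=\langle U\rangle\backslash(N\times\partial\Hy)$ is an orientable disk bundle over the circle $\langle U\rangle\backslash\partial\Hy$. So it is a solid torus with meridian $\partial N\times\{\xi\}$, and we may take $\xi\in K_0$. In $M$ this meridian is the union of the $k$ arcs $c\times\{\xi_j\}$, where $\xi_j=U^{-j}\xi$ and $j\in\Z/k\Z$. By (ii) and \eqref{height}, along the $j$th arc $\arg u$ changes by $\pi$ and the height changes by
\[
h(\xi_{j+1})-h(\xi_j)-\sgn\xi_{j+1}.
\]
Exactly one of the $\xi_j$ is negative, so the total changes are $k\pi$ and $2-k$. The reversed meridian is thus a $(k-2,k-1)$ curve, and we obtain $L(k-2,k-1)=L(k-2,1)$.

Finally, $\Phi_{(1-\tau)h_0+\tau h}\circ\Phi_{h_0}^{-1}$, for $0\leq\tau\leq1$, is an isotopy of $V\setminus\kappa$ preserving each vertical circle. Restrict it to the complement of a thin vertical tube about $\kappa$ that misses the link, and taper it off in outer collars of the two boundary tori.
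\end{proof}

We will also need the image of the counterclockwise arc leaving $p$, which is $U^{-1}c$ reversed. In $M$ we have $U^{-1}c\times\{\xi\}=c\times\{U\xi\}$. Applying (ii), then \eqref{height}, and then the identification $(u,x)\sim(-u,x+1)$ gives:
\begin{enumerate}
\item[(iii)] For $\xi>0$, the map $\Phi_h$ takes $U^{-1}c\times\{\xi\}$ to the lower helix from $(1,h(\xi))$ to $(-1,h(U\xi)+1)$.
\end{enumerate}

\section{Templates}

\subsection{The Hecke template}
We use the usual notion of a template \cite{BW2}: finitely many strips are joined along branch lines and carry an expanding semiflow, which may exit through gaps in the branch lines. A subtemplate is a subset that is a template for the restricted semiflow.

\begin{Def}\label{template}
The \emph{Hecke template} $\HT\subset V\setminus\kappa$ is the union of the images of three bands.
\begin{itemize}
\item $A$ is swept out by the horizontal segments from $(-1,x)$ to $(1,x)$, for $|x|\leq\frac13$.
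\item $B_+$ is swept out by the upper helices from $(1,x)$ to $(-1,7x-2)$, for $\frac16\leq x\leq\frac13$.
\item $B_-$ is swept out by the lower helices from $(1,x)$ to $(-1,7x+2)$, for $-\frac13\leq x\leq-\frac16$.
\end{itemize}
The semiflow runs along these segments and helices.
\end{Def}

The bands are embedded and disjoint except at their ends. Indeed, $A$ spans a range of heights of length less than $1$. Over $u=e^{i\pi t}$, with $0<t<1$, the bands $B_+$ and $B_-$ occupy the heights $[\frac16-t,\frac13]$ and $[\frac23,\frac{11}6-t]$, which are disjoint modulo $2$. The ends meet along three branch lines, where the corners may be rounded:
\[
C=\{-1\}\times[-\tfrac13,\tfrac13],\qquad I_\pm=\{1\}\times\pm[\tfrac16,\tfrac13].
\]
The band $A$ starts on $C$ and covers $I_+$ and $I_-$. The band $B_+$ starts on $I_+$ and ends on $\{-1\}\times[-\frac56,\frac13]$. This segment contains both $C$ and $\{-1\}\times[-\frac56,-\frac23]\sim I_+$. The band $B_-$ is symmetric under $(u,x)\mapsto(\bar u,-x)$.

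Discarding the flow lines that run into a gap leaves six strips. Two of them lead from $C$ to $I_\pm$. Two \emph{short ears} lead from the heights $\pm[\frac5{21},\frac13]$ of $I_\pm$ onto $C$. Two \emph{long ears} lead from the heights $\pm[\frac16,\frac4{21}]$ of $I_\pm$, once around the solid torus, back onto $I_\pm$.

Give the long ears the \emph{digits} $d=\pm1$ and the short ears the digits $d=\pm2$. The first return map to $I_+\cup I_-$ is then
\begin{equation}\label{return}
x\longmapsto 7x-d .
\end{equation}
Define the \emph{value} of a sequence of digits $d_1d_2\dots$ to be $\sum_{i\geq1}d_i7^{-i}$. All values lie in $[-\frac13,\frac13]$, an interval of length less than $1$. Hence the value is strictly increasing for the lexicographic order.

Call a sequence \emph{admissible} if each digit $\pm1$ is followed by a digit of the same sign. An admissible sequence with $d_1>0$ lies between $111\dots$ and $222\dots$, so its value is in $[\frac16,\frac13]$, and symmetrically when $d_1<0$. By \eqref{return}, the itineraries of the orbits that never exit are exactly the admissible sequences, and each such orbit starts at the value of its itinerary.

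\begin{Def}
Let $a_j=\frac16+\frac12\,7^{-j}$. The subtemplate $\HT_k\subset\HT$ is obtained by keeping only the helices with $x\geq a_m$ in $B_+$, and only those with $x\leq-a_n$ in $B_-$.
\end{Def}

The number $a_j$ is the value of $1^{j-1}\,2\,(-2)(-2)\dots$, where exponents denote repetition. So the periodic itineraries of $\HT_k$ are precisely the periodic concatenations of the $k-1$ blocks
\begin{equation}\label{blocks}
w_j=1^{j-1}\,2\quad(1\leq j\leq m),\qquad w_{k-j}=(-1)^{j-1}(-2)\quad(1\leq j\leq n).
\end{equation}
The itineraries $w_1^\infty$ and $w_{k-1}^\infty$ give the boundaries of the upper and lower half-disks, at heights $\frac13$ and $-\frac13$. These two \emph{cusp orbits} are meridians of $\kappa$. As in \cite{Ghys,Pinsky}, they represent the loop around the cusp, which is not a geodesic.

\subsection{The template for $\Orb$}

\begin{thm}\label{main}
For every $k\geq3$, the subtemplate $\HT_k$ of the Hecke template, embedded in the $(2,1)$ torus $V\subset L(k-2,1)$, is a template for the geodesic flow on $\Orb$. That is, the periodic orbits of the flow are in bijection with the periodic orbits of $\HT_k$ other than the two cusp orbits, and on any finite collection the bijection is realized by a compactly supported ambient isotopy of $M=L(k-2,1)\setminus\kappa$.
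\end{thm}

\begin{proof}
The bijection replaces each letter $j$ of Lemma \ref{coding} by the block $w_j$ of \eqref{blocks}. Fix finitely many periodic orbits. By Lemma \ref{reroute} and Theorem \ref{lens}, it suffices to find a height function $h$ such that $\Phi_h$ takes the rerouted orbits onto the corresponding orbits of $\HT_k$.

\emph{Step 1: the image of a route.} Cut the routes into \emph{moves}. A move is one arc of a circle, together with the next bridge if the route leaves the circle there. Give a move the digit $\pm2$ if it includes a bridge and $\pm1$ if not, with the sign $+$ for clockwise arcs. A letter $j$ then produces the digits $w_j$.

Translate a route so that a given move starts at $p$, and call its forward endpoint $\xi$ the \emph{target} of the move. Let $\xi'$ be the target of the next move. The translated route leaves $\partial N$ at $U^jp$ exactly when $\xi\in K_j$, which gives the second column of the table below. In particular all targets are positive. The move ends at the vertex in the third column, which gives the fourth.
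\[
\begin{array}{r|l|l|l|l}
d&\xi\text{ lies in}&\text{end}&\xi'&\text{final height}\\ \hline
2&K_1&USp&SU^{-1}\xi&h(\xi')\\
1&K_2\cup\dots\cup K_m&Up&U^{-1}\xi&h(\xi')-1\\
-1&K_{m+1}\cup\dots\cup K_{k-2}&U^{-1}p&U\xi&h(\xi')+1\\
-2&K_{k-1}&U^{-1}Sp&SU\xi&h(\xi')
\end{array}
\]
By (ii), (iii) and \eqref{height}, the image of the arc under $\Phi_h$ is a helix, upper if $d>0$ and lower if $d<0$. It starts at $(1,h(\xi))$ and reaches $u=-1$ at the height in the last column, which is $h(\xi')+d-2\sgn d$. By (i), the bridge, if there is one, continues it horizontally to $(1,h(\xi'))$.

\emph{Step 2: the choice of $h$.} Let $X\subset(0,\infty)$ be the set of targets of the chosen routes. It is finite, by periodicity. By the table, each $\xi\in X$ determines its digit and its successor, and hence a whole sequence of digits $d_1d_2\dots$. Define $h(\xi)$ to be the value of this sequence.

We claim that $h$ is strictly increasing on $X$. Let $\xi<\eta$. Their sequences differ, because a sequence determines the route from $p$ onwards and therefore its limit point. The table shows that $d$ is a nondecreasing function of the target, and that for fixed $d$ the map $\xi\mapsto\xi'$ is increasing. So at the first place where the two sequences differ, that of $\xi$ has the smaller digit. Hence $h(\xi)<h(\eta)$.

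Since $h(X)\subset[-\frac13,\frac13]$, we can extend $h$ to an increasing homeomorphism $(0,\infty)\to(-\frac12,\frac12)$, and so to a height function. For every move, $h(\xi')=7h(\xi)-d$. The helix of Step 1 therefore runs from $(1,x)$ to $(-1,7x-2\sgn d)$, where $x=h(\xi)$ is the value of the itinerary. This is the flow line of Definition \ref{template}. Thus $\Phi_h$ takes each rerouted orbit, move by move, onto the orbit of $\HT_k$ with the same digits.
\end{proof}

\begin{rem}[The Lorenz subtemplate]
Every $\HT_k$ contains $\HT_3$, which consists of $A$ and the short ears and lies in the ball $D\times[-\frac13,\frac13]$. Round its corners, and push each point horizontally to the left of the flow by $\varepsilon x$, for a small $\varepsilon>0$. Seen from above, the ears are now flat bands encircling the two half-disks. They separate without overlapping, because the higher one turns left. They overlap only on approaching $C$, where the left one lies under the right one. This is the standard picture of the Lorenz template, whose handedness is a matter of convention. For $k=3$ the lens space is $S^3$, and we recover the theorem of Ghys.
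\end{rem}

\begin{rem}[Comparison with \cite{Pinsky}]
Our $V$ is Pinsky's torus $\mathrm T_2$, the complement of a neighborhood of the singular fiber of order $k$, and $\kappa$ is her missing fiber. Her condition of Euler number zero says that the loop around the cusp is a meridian of $\kappa$. Her gluing matrix
$\left(\begin{smallmatrix}k-1&2-k\\1&-1\end{smallmatrix}\right)$
takes the $(k-2,k-1)$ curve to a meridian, as in Theorem \ref{lens}.

Her ears are swept out by the geodesics that enter $P$ at right angles, which here are the circles $|z|=\xi$. For odd $k$ these pass to the left of $\rho$ exactly when $\xi\in K_1\cup\dots\cup K_m$, which is our rule for routes. Her ear $E_j$ is our block $w_j$. Her merged template, like $\HT$, has a central branch line and two side ones, with a short and a long ear leaving each side line. Her long ears follow the $(1,1)$ curve she calls $\beta'$, and ours contain the $\pm(1,1)$ curves starting at the heights $\mp\frac16$. In both descriptions, $k$ only determines how much of each side branch line is covered by its long ear.
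\end{rem}

\end{document}
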